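\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\fout}{out}
\DeclareMathOperator{\fin}{in}
\DeclareMathOperator{\esc}{esc}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Geometric Random Edge without Memory}
\author{Claude}
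\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  We give a weighted random-edge rule that solves linear programs
  $\max\{c^Tx \colon x \in \R^n,\, Ax\leq b\}$ with the
  $\delta$-distance property in $O((n^3/\delta)\log(n/\delta))$ expected
  pivots, from every starting vertex. The rule picks an improving edge
  with probability proportional to its slope times the integral of
  $\|w-c\|^{-2n}$ over its normal cone. It reads only $c$ and the
  current basis matrix, and it stores nothing between pivots. To our
  knowledge, no rule of this kind was known to be polynomial, even for
  totally unimodular matrices. The earlier simplex algorithms for these
  programs maintain an auxiliary objective and restart on faces.

  The analysis works in any norm. For integer matrices with
  sub-determinants at most $\Delta$, a suitable norm gives
  $O(\Delta n^3\log(n\Delta))$ pivots. For totally unimodular matrices
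  and polynomially bounded integer objectives it gives $O(n^2\log n)$
  pivots, within a logarithmic factor of what every pivot rule needs.
  If no shadow path contains many ill-conditioned edges, the dependence
  on $1/\delta$ is only logarithmic. The proofs rest on the fact that
  the weights form a flow in which every non-optimal vertex emits
  noticeably more than it receives.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the simplex method on a linear program
\begin{equation}
  \label{eq:lp}
  \max\{c^Tx \colon Ax \leq b\},
\end{equation}
where $A\in\R^{m\times n}$ has rank $n$ and nonzero rows
$a_1,\dots,a_m$. Fix a norm $\|\cdot\|$ on $\R^n$ and scale the
inequalities so that $\|a_i\|=1$. Distances are measured in this norm,
which on first reading may be taken to be Euclidean. A \emph{basis} is a
set $B$ of $n$ indices of linearly independent rows, and $A_B$ is the
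matrix of these rows. The basis has the \emph{$\delta$-distance
  property} if
\begin{quote}
  for each $j\in B$, the distance from $a_j$ to
  $\lin\{a_i\colon i\in B-j\}$ is at least $\delta$.
\end{quote}
Unless stated otherwise, we ask this only of the feasible bases.

Eisenbrand and Vempala~\cite{EV} showed that a randomized simplex
algorithm needs a number of pivots polynomial in $n$ and $1/\delta$ if
all bases have this property in the Euclidean norm. Their algorithm is a
random walk on objective vectors, with the current vertex following
along. The position of the walk is kept from one pivot to the next,
pivots may decrease $c^Tx$, and the walk is restarted on a face whenever
a constraint of the optimal basis has been found. The classical
\emph{random edge} rule is much simpler. It is a Markov chain on the
vertices, it only moves uphill, and it decides from what it sees at the
current vertex. We show that a rule with all three features is
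polynomial, provided that the improving edges are weighted correctly.

An edge of the feasible region is determined by the set $F$ of its $n-1$
tight rows. Its normal cone is $W_F=\cone\{a_i\colon i\in F\}$. Its
\emph{slope} is $|c^Td|$, where $d$ is a Euclidean unit vector along the
edge. We define the \emph{weight} of the edge by
\begin{equation}
  \label{eq:weight}
  \phi(F)=\slope(F)\cdot\int_{W_F}\frac{dw}{\|w-c\|^{2n}},
\end{equation}
with respect to $(n-1)$-dimensional Lebesgue measure, and put
$\phi(F)=0$ if the slope is zero. The \emph{weighted random-edge rule}
takes an improving edge with probability proportional to its weight. In
the Euclidean norm these probabilities are a function of $A_B$ and $c$
alone. They do not involve $b$, $\delta$, the other rows of $A$, or the
past. We say that the walk \emph{stops} when it reaches an optimal
vertex or selects an unbounded improving edge.

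\begin{theorem}
  \label{thm:main}
  Let all feasible bases of~\eqref{eq:lp} have the $\delta$-distance
  property. From every vertex, the weighted random-edge rule stops after
  at most
  \[
    M=\frac{4n(n+1)^2}{\delta}\,\ln\frac{6n}{\delta}
  \]
  pivots in expectation. For $0<\epsilon<1$, the probability of more
  than $M+(4n/\delta)\ln(1/\epsilon)$ pivots is at most $\epsilon$.
\end{theorem}

The integrals in~\eqref{eq:weight} need not be computed. A pivot amounts
to drawing a random point from an explicit convex body and performing a
ratio test. In the appendix we deduce an expected running time
polynomial in $m$, $n$ and $1/\delta$, given a routine that evaluates
the norm.

The same rule tolerates ill-conditioned bases. For $\gamma>0$, call the
edge that leaves a feasible basis $B$ by releasing $j$
\emph{$\gamma$-flat} if $a_j$ has distance less than $\gamma$ from the
span of the other rows of $B$. A \emph{shadow path} is the improving
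path formed by the optimal vertices for the objectives $y+tc$, $t>0$,
for a generic vector $y$.

\begin{theorem}
  \label{thm:flat}
  Let all feasible bases have the $\delta$-distance property, and
  suppose that every shadow path contains at most $N$ edges that are
  $\gamma$-flat. From every vertex, the weighted random-edge rule stops
  after
  \[
    O\bigl((n/\gamma+N)^2\, n^2\log(n/\delta)\bigr)
  \]
  pivots in expectation.
\end{theorem}

A shadow path uses each edge direction at most once, so $N$ is at most
the number of directions of $\gamma$-flat edges. For rational data and
the Euclidean norm, $\log(1/\delta)$ is polynomial in the encoding
length of $A$. Taking $\gamma=n$, which makes every edge flat, we see
that the rule is polynomial in the input size on every class of rational
polyhedra whose shadow paths have polynomial length.

The freedom to choose the norm pays off for integer matrices. Before the
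rows are scaled, put
\[
  \|y\|_A=\min\{\|\xi\|_1\colon \xi\in\R^m,\ A^T\xi=y\}.
\]
With this norm the rule depends on all of $A$, but still not on $b$ or
on the past.

\begin{corollary}
  \label{cor:delta}
  Let $A$ be integral with all sub-determinants at most $\Delta$ in
  absolute value, and use the norm $\|\cdot\|_A$. Then the expected
  number of pivots is $O(\Delta n^3\log(n\Delta))$ for all real $b$ and
  $c$. If $c$ is integral, it is also
  $O(\Delta n^2\log(n\Delta\|c\|_1))$.
\end{corollary}

For $\Delta=1$ and $\|c\|_1\leq n^{O(1)}$, the second bound is
$O(n^2\log n)$. No pivot rule can improve on this by more than the
logarithm. Indeed, dual transportation polyhedra of dimension $2k-1$ are
totally unimodular and can have diameter $(k-1)^2$~\cite{Balinski}, and
each of their vertices is the unique optimum for the sum of its tight
rows.

Since the rule has no memory and never returns to a vertex, its random
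choices can be made in advance, once for all right-hand sides.

\begin{corollary}
  \label{cor:table}
  Let all bases of $A$ have the $\delta$-distance property, and fix $c$.
  One can assign an improving index to every basis that has one, so that
  the resulting deterministic rule stops after
  \[
    O\bigl((n^2/\delta)\,(n\log(n/\delta)+m\log m)\bigr)
  \]
  pivots, for every non-degenerate right-hand side $b$ and every
  starting vertex.
\end{corollary}

We do not obtain a bound polynomial in $m$ and $\log(1/\delta)$ for all
linear programs. Such a bound would make the simplex method polynomial
in the input size, and Theorem~\ref{thm:flat} is as far as we get in
this direction.

\subsection*{Related work}

Dyer and Frieze~\cite{DF} gave a randomized polynomial simplex algorithm
for totally unimodular matrices. Bonifas et al.~\cite{BDEHN} bounded the
diameter of polyhedra with small sub-determinants by a volume argument
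in the normal fan. Brunsch and R\"oglin~\cite{BR} introduced the
$\delta$-distance property and used it to connect two given vertices.
Optimization algorithms are due to Eisenbrand and Vempala~\cite{EV}, to
Brunsch, Gro{\ss}wendt and R\"oglin~\cite{BGR}, and to Dadush and
H\"ahnle~\cite{DH}. All of these carry an auxiliary objective from pivot
to pivot and recurse on the dimension.

The closest work is~\cite{DH}. It proves the bound
$O((n^3/\delta)\log(n/\delta))$ for polytopes in the Euclidean norm,
which becomes $O(\Delta^2n^4\log(n\Delta))$ for integer matrices. The
algorithm follows randomly shifted segments through the normal fan and
is not monotone in $c$. We use two of its ideas: the surface of a wide
cone is controlled by its volume, and the multipliers vary slowly across
the fan. What is new here is that a memoryless, monotone and local rule
attains the same bound. The better exponents in
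Corollary~\ref{cor:delta} come from the choice of the norm. For the
norm $\|\cdot\|_A$, the parameter $1/\delta$ is bounded by the circuit
imbalance studied in~\cite{ENV}.

For the classical rules, most results are negative. Uniform random edge
is superpolynomial on general linear programs~\cite{FHZ11}. Total
unimodularity does not rescue Dantzig's rule, which is exponential on
network flow problems~\cite{Zadeh}, nor random facet, which is
superpolynomial on shortest path problems~\cite{FHZ14}. The bound of
Kitahara and Mizuno~\cite{KM} for Dantzig's rule on totally unimodular
programs grows with $\|b\|_1$. Memoryless rules are studied
systematically in~\cite{BDLS}, and lower bounds for whole families of
rules appear in~\cite{Black,DLMM}.

OpenAI has recently announced a strongly polynomial algorithm for linear
programming, see~\cite{LTF}, and a disproof of the polynomial Hirsch
conjecture, see~\cite{CW}. The latter implies that no pivot rule is
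polynomial in $m$ and $n$ alone, so that some further parameter, such as
$\delta$, has to enter. We use neither result.

\subsection*{Assumptions}

We take $n\geq2$ and $c\neq0$, and we are given a feasible basis. The
appendix shows how to find one. The feasible region may be unbounded.

We also assume that exactly $n$ constraints are tight at each vertex.
This is arranged in the usual way. Number the rows so that the starting
basis comes last, and replace $b_i$ by $b_i+\theta^i$ for an
infinitesimal $\theta>0$. The starting basis stays feasible, and every
feasible basis of the new program is feasible for the old one. Hence the
$\delta$-distance property is inherited, and our bounds count degenerate
pivots as well. In Theorem~\ref{thm:flat}, the shadow paths are then
those of the perturbed program.

\section{The distances from the objective to the normal cones}
\label{sec:scales}

The \emph{normal cone} of a feasible basis $B$ is
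$C_B=\cone\{a_i\colon i\in B\}$. We use the following standard
facts~\cite{Schrijver}. The union of the normal cones is the convex cone
$\Sigma=\cone\{a_1,\dots,a_m\}$, and two of them meet in
\begin{equation}
  \label{eq:fan}
  C_B\cap C_{B'}=\cone\{a_i\colon i\in B\cap B'\}.
\end{equation}
In particular, their interiors are disjoint. The facets of $C_B$ are the
cones $W_{B-j}$ of the edges at $B$.

It is convenient to work with multipliers. For $x\in\R^B$ write
$|x|_B=\|A_B^Tx\|$. If $\delta_{B,j}$ denotes the distance from $a_j$ to
the span of the other rows of $B$, then
\begin{equation}
  \label{eq:norm}
  \delta\,|x_j|\;\leq\;\delta_{B,j}\,|x_j|\;\leq\;|x|_B\;\leq\;\|x\|_1
  \qquad\text{for all } j\in B .
\end{equation}
Note that $\delta\leq1$. Our measure of progress is
\[
  r(B)=\min\{\|w-c\|\colon w\in C_B\},
\]
which vanishes exactly if $B$ is optimal. This distance may increase
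along an improving edge, and its positive values may be arbitrarily
small. However, they fall into few groups. The next lemma is a variant
of the proximity lemmas in~\cite{EV,DH} that also covers unbounded
programs.

\begin{lemma}
  \label{lem:scales}
  There is a function $\rho\geq0$ on the feasible bases that takes at
  most $n+1$ positive values and satisfies
  \[
    (\delta/2)\,\rho(B)\;\leq\; r(B)\;\leq\;(n+1)\,\rho(B).
  \]
\end{lemma}

\begin{proof}
  For $w\in\Sigma$, choose a cone $C_B$ containing $w$ and write
  $w=\sum_i\lambda_i(w)a_i$ with $\lambda_i(w)=0$ for $i\notin B$.
  By~\eqref{eq:fan}, the multipliers $\lambda_i(w)\geq0$ do not depend
  on the choice of $B$. By~\eqref{eq:norm},
  \begin{equation}
    \label{eq:lip}
    \delta\,|\lambda_i(w)-\lambda_i(w')|\leq\|w-w'\|
  \end{equation}
  whenever $w$ and $w'$ lie in a common cone. Every segment in the
  convex set $\Sigma$ splits into finitely many pieces, each contained
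  in one cone. So~\eqref{eq:lip} holds for all $w,w'\in\Sigma$.

  Let $\bar c$ be a point of $\Sigma$ nearest to $c$, and let
  $\rho_0=\|c-\bar c\|$. Define $\rho(B)$ as the largest of the numbers
  $\rho_0$ and $\lambda_i(\bar c)$, $i\notin B$. At most $n$ multipliers
  of $\bar c$ are positive, so $\rho$ has at most $n+1$ positive values.
  The point $\sum_{i\in B}\lambda_i(\bar c)a_i$ lies in $C_B$ and is
  within distance $\rho_0+n\rho(B)$ of $c$. This is the upper bound.

  For the lower bound, note that $\rho_0\leq r(B)$. Let $w\in C_B$ be
  nearest to $c$. For $i\notin B$ we have $\lambda_i(w)=0$,
  and~\eqref{eq:lip} gives
  $\delta\lambda_i(\bar c)\leq\|\bar c-w\|\leq\rho_0+r(B)\leq2r(B)$.
\end{proof}

If $r(B)<\delta\, r(B_0)/(4n)$, then the lemma gives
$\rho(B)\leq 2r(B)/\delta<r(B_0)/(2n)\leq\rho(B_0)$. Therefore it is
enough to solve the following problem $n+1$ times in succession.

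\bigskip
\noindent\fbox{\begin{minipage}{.97\linewidth}
    \begin{problem}
      \label{prob:phase}
      Given a non-optimal feasible basis $B_0$, pivot until a basis $B$
      with $r(B)<\delta\, r(B_0)/(4n)$ is reached or an unbounded
      improving edge is found.
    \end{problem}
  \end{minipage}}
\bigskip

\noindent
We call each of these at most $n+1$ stretches of the walk a
\emph{phase}. Phases occur only in the analysis, and the rule is unaware
of them.

\section{A flow through the normal fan controls the pivots}
\label{sec:rule}

Let $B$ be a feasible basis and write $c=A_B^T\mu$. Releasing $j\in B$
means moving in the direction $d$ with $a_j^Td=-1$ and $a_i^Td=0$ for
$i\in B-j$. Since $c^Td=-\mu_j$, this edge is improving exactly if
$\mu_j<0$.

The slope of the edge is the Euclidean distance from $c$ to the span of
$W_{B-j}$. Multiplying it by the $(n-1)$-volume of the parallelepiped
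spanned by the rows in $B-j$ gives $|\mu_j\det A_B|$.
Thus~\eqref{eq:weight} reads
\begin{equation}
  \label{eq:coord}
  \phi(B-j)=|\det A_B|\;|\mu_j|
  \int_{\lambda\geq0,\ \lambda_j=0}|\lambda-\mu|_B^{-2n}\,d\lambda .
\end{equation}
This is positive and finite if $\mu_j\neq0$. By~\eqref{eq:weight}, both
endpoints of an edge give it the same weight.

\bigskip
\noindent\fbox{\begin{minipage}{.97\linewidth}
    \begin{algorithm}[Weighted random edge]
      \label{alg:rule}
      ~\par\smallskip
      \begin{tabular}{l p{.75\linewidth}}
        {\bf Input}: & The program~\eqref{eq:lp} and a feasible basis $B$.\\
        {\bf Output}: & An optimal basis or an unbounded improving edge.
      \end{tabular}
      \begin{enumerate}
      \item Solve $A_B^T\mu=c$. If $\mu\geq0$, return $B$.
      \item Draw an index $j$ with $\mu_j<0$, with probability
        proportional to $\phi(B-j)$.
      \item Release $j$. If the edge is unbounded, return it. Otherwise
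        let $B$ be the basis at its other end and go to step~1.
      \end{enumerate}
    \end{algorithm}
  \end{minipage}}
\bigskip

Here is the reason for these weights. Consider the vector field
$(c-w)/\|c-w\|^{2n}$, which points towards $c$. It leaves $C_B$ through
the facets of the improving edges, and $\phi(B-j)$ is its flux through
$W_{B-j}$. With the exponent $n$ in place of $2n$, the field would be
free of divergence. The larger exponent makes the divergence positive,
so each cone adds flow in proportion to its volume, suitably weighted.
The $\delta$-distance property says that the cones have small surface
relative to their volume. Hence the added flow is a noticeable fraction
of the total.

The weights can also be described by rays. For a non-optimal feasible
basis $B$ and $y\in\R^n$, let $t_B(y)$ be the largest $t>0$ with
$y+tc\in C_B$, and let $t_B(y)=0$ if there is none. If $t_B(y)>0$, the
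ray $y+tc$ leaves $C_B$ through a facet $W_{B-j}$ with $\mu_j<0$. Let
$Y_{B,j}$ be the set of those $y$ with $\|y\|\leq1$ for which it leaves
through $W_{B-j}$.

\begin{lemma}
  \label{lem:rays}
  If $\mu_j<0$, then $\phi(B-j)=2n\int_{Y_{B,j}}t_B(y)^n\,dy$.
\end{lemma}

\begin{proof}
  The set $Y_{B,j}$ is parametrized bijectively by
  $y=t\,A_B^T(\lambda-\mu)$, where $\lambda\geq0$, $\lambda_j=0$ and
  $0<t\leq1/|\lambda-\mu|_B$. In this parametrization $t=t_B(y)$, and
  the Jacobian is $|\det A_B|\,|\mu_j|\,t^{n-1}$. Integrating
  $t^{2n-1}$ over $t$ gives $|\lambda-\mu|_B^{-2n}/(2n)$, and the claim
  follows from~\eqref{eq:coord}.
\end{proof}

We call $y$ \emph{generic} if the ray $\{y+tc\colon t>0\}$ avoids all
faces of the normal cones of dimension at most $n-2$ and lies in no
hyperplane spanned by a facet. Almost all $y$ are generic. The cones
that such a ray traverses form the shadow path of $y$. The ray crosses
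each of these hyperplanes at most once, which is why a shadow path does
not repeat an edge direction.

\section{Analysis of the walk}
\label{sec:analysis}

For a non-optimal feasible basis $B$ with $c=A_B^T\mu$, define
\[
  \fout(B)=\sum_{j\colon\mu_j<0}\phi(B-j),\qquad
  \fin(B)=\sum_{j\colon\mu_j>0}\phi(B-j),\qquad
  \sigma(B)=\int_{C_B}\frac{dw}{\|w-c\|^{2n}} .
\]
The walk takes the improving edge $B-j$ with probability
$\phi(B-j)/\fout(B)$. The improving edges that \emph{end} at $B$ have
total weight at most $\fin(B)$. The integral $\sigma(B)$ is finite
because $r(B)>0$ and $2n>n$.

\subsection*{Bounding the surplus of a vertex}

\begin{lemma}
  \label{lem:flow}
  Every non-optimal feasible basis $B$ satisfies
  \begin{enumerate}[i)]
  \item $\fout(B)-\fin(B)=n\,\sigma(B)$, and
  \item $\phi(B-j)\leq(2n/\delta_{B,j})\,\sigma(B)$ for all $j\in B$.
  \end{enumerate}
  Consequently, with $\beta=\delta/(2n)$,
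  \begin{equation}
    \label{eq:drift}
    n\,\sigma(B)\leq\fout(B)\leq n\,\sigma(B)/\beta
    \qquad\text{and}\qquad
    \fin(B)\leq(1-\beta)\fout(B).
  \end{equation}
\end{lemma}

\begin{proof}
  On the orthant $\lambda\geq0$, put $h(\lambda)=|\lambda-\mu|_B$ and
  $f=h^{-2n}$. Then $h\geq r(B)>0$ and $\sigma(B)=|\det A_B|\int f$. The
  function $h$ is Lipschitz. Hence it is differentiable almost
  everywhere and absolutely continuous on lines.
  By~\eqref{eq:norm},
  \[
    |\partial_jh|\leq1
    \qquad\text{and}\qquad
    |\lambda_j-\mu_j|\leq h/\delta_{B,j}.
  \]
  It follows that $\partial_j((\mu_j-\lambda_j)f)$ is bounded by a
  constant multiple of $f$ and is integrable.

  As a function of $\lambda-\mu$, the function $f$ is homogeneous of
  degree $-2n$. Euler's identity gives, almost everywhere,
  \[
    \sum_{j\in B}\partial_j\bigl((\mu_j-\lambda_j)f\bigr)=-nf+2nf=nf .
  \]
  Integrate over the orthant, beginning in the $j$-th term with the
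  variable $\lambda_j$. Since $(\mu_j-\lambda_j)f$ tends to zero as
  $\lambda_j\to\infty$, we obtain
  \[
    \sum_{j\in B}(-\mu_j)\int_{\lambda\geq0,\ \lambda_j=0}f
    \;=\;n\int_{\lambda\geq0}f .
  \]
  Multiplying by $|\det A_B|$ and using~\eqref{eq:coord} proves i).

  On the facet $\lambda_j=0$ we have $|\mu_j|\leq h/\delta_{B,j}$. At
  every point of this facet, therefore,
  \[
    \delta_{B,j}\,|\mu_j|\,f\;\leq\; h^{1-2n}
    \;=\;-\int_0^\infty\partial_j\bigl(h^{1-2n}\bigr)\,d\lambda_j
    \;\leq\;(2n-1)\int_0^\infty f\,d\lambda_j .
  \]
  Integrating over the facet proves ii).

  Summing ii) over $j$ gives $\fout(B)\leq2n^2\sigma(B)/\delta
  =n\sigma(B)/\beta$. The other two inequalities in~\eqref{eq:drift}
  now follow from i).
\end{proof}

For $s>0$, let $\cS_s$ be the set of feasible bases with $r(B)\geq s$.
We next compare the total outflow of $\cS_s$ with that of one of its
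members.

\begin{lemma}
  \label{lem:volume}
  If $B_0\in\cS_s$, then
  \[
    R(B_0,s):=\frac{\sum_{B\in\cS_s}\fout(B)}{\fout(B_0)}
    \;\leq\;\frac{2n}{\delta}
    \left(\frac{9n\,r(B_0)}{\delta s}\right)^{n}.
  \]
  For $s=\delta\, r(B_0)/(4n)$, this is at most $(6n/\delta)^{2n+1}$.
\end{lemma}

\begin{proof}
  Let $\omega$ be the volume of the unit ball of the norm. The cones of
  $\cS_s$ have disjoint interiors and keep distance $s$ from $c$, so
  \[
    \sum_{B\in\cS_s}\sigma(B)\leq\int_{\|y\|\geq s}\|y\|^{-2n}\,dy
    =\omega s^{-n}.
  \]
  Write $r=r(B_0)$, and let $w_0\in C_{B_0}$ be nearest to $c$. All
  multipliers of the point $w_0+(r/n)\sum_{i\in B_0}a_i$ are at least
  $r/n$. By~\eqref{eq:norm}, the ball of radius $\delta r/n$ around this
  point lies in $C_{B_0}$. Its points are within distance $3r$ of $c$.
  Hence
  \[
    \sigma(B_0)\geq\omega\,(\delta r/n)^n(3r)^{-2n}
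    =\omega\,\bigl(\delta/(9nr)\bigr)^n .
  \]
  By~\eqref{eq:drift}, $R(B_0,s)$ is at most $1/\beta$ times
  $\sum_{B\in\cS_s}\sigma(B)/\sigma(B_0)$, which gives the claim.
\end{proof}

\subsection*{Bounding the length of a phase}

Start the walk at $B_0\in\cS_s$. Let $T_s$ be the number of pivots until
it reaches a basis outside $\cS_s$ or selects an unbounded edge.

\begin{lemma}
  \label{lem:phase}
  For every integer $k\geq0$ we have
  $\Pr[T_s>k]\leq(1-\beta)^k\,R(B_0,s)$.
\end{lemma}

\begin{proof}
  For $B\in\cS_s$, let $p_k(B)$ be the probability that $T_s>k$ and the
  walk is at $B$ after $k$ pivots. We show by induction that
  \[
    p_k(B)\leq(1-\beta)^k\,\frac{\fout(B)}{\fout(B_0)} .
  \]
  This is clear for $k=0$. Summing over the improving edges from a basis
  $B'\in\cS_s$ to $B$, we get
  \[
    p_{k+1}(B)=\sum_{B'}p_k(B')\,\frac{\phi(B'\cap B)}{\fout(B')}
    \leq(1-\beta)^k\,\frac{\fin(B)}{\fout(B_0)}
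    \leq(1-\beta)^{k+1}\,\frac{\fout(B)}{\fout(B_0)},
  \]
  where the last step is~\eqref{eq:drift}. Now sum over $B\in\cS_s$.
\end{proof}

Put $k_0=\beta^{-1}\ln R(B_0,s)$. The lemma shows that
$\Pr[T_s>k_0+1+x]\leq e^{-\beta x}$ for all real $x\geq0$. Thus
$T_s-k_0-1$ is stochastically dominated by an exponential random
variable with mean $1/\beta$, and
\begin{equation}
  \label{eq:moments}
  \E[T_s]\leq k_0+1+1/\beta,
  \qquad
  \E\bigl[e^{\beta T_s/2}\bigr]\leq2\,e^{\beta(k_0+1)/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In a phase that starts at $B_0$ we have $s=\delta\, r(B_0)/(4n)$.
  Lemma~\ref{lem:volume} then gives
  $k_0\leq\beta^{-1}(2n+1)\ln(6n/\delta)$. Since
  $\beta+2\ln2\leq\ln12\leq\ln(6n/\delta)$, it follows that
  \[
    k_0+1+\frac{2\ln2}{\beta}
    \leq\frac{2n+2}{\beta}\,\ln\frac{6n}{\delta}=\frac{M}{n+1}.
  \]
  By~\eqref{eq:moments}, the length $T_s$ of a phase satisfies
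  $\E[T_s]\leq M/(n+1)$ and
  $\E[e^{\beta T_s/2}]\leq e^{\beta M/(2n+2)}$, wherever the phase
  starts. There are at most $n+1$ phases. By the strong Markov property,
  the total number $T$ of pivots satisfies $\E[T]\leq M$ and
  $\E[e^{\beta T/2}]\leq e^{\beta M/2}$. Markov's inequality gives the
  tail bound, because $2/\beta=4n/\delta$.
\end{proof}

If $c$ is not too close to any non-optimal cone, a single application of
Lemma~\ref{lem:phase} covers the whole walk.

\begin{lemma}
  \label{lem:weak}
  Let $0<\eta\leq1$, and suppose that $r(B)\geq\eta\|c\|$ for all
  non-optimal feasible bases. Then the expected number of pivots is
  $O((n^2/\delta)\log(n/(\delta\eta)))$.
\end{lemma}

\begin{proof}
  For $s=\eta\|c\|$, the walk stops at time $T_s$. Since $0\in C_{B_0}$,
  we have $r(B_0)\leq\|c\|$. Apply Lemma~\ref{lem:volume}
  and~\eqref{eq:moments}.
\end{proof}

\subsection*{Bounding the effect of flat edges}

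A vertex with a flat edge may have almost no surplus. We replace the
pointwise bound by a bound for sets. For a set $U$ of non-optimal
feasible bases, let $\fout(U)=\sum_{B\in U}\fout(B)$. Let $\esc(U)$ be
the total weight of the improving edges that start in $U$ and are either
unbounded or end outside $U$.

\begin{lemma}
  \label{lem:escape}
  Under the hypothesis of Theorem~\ref{thm:flat}, every such set
  satisfies $\fout(U)\leq H\cdot\esc(U)$, where $H=2n/\gamma+N$.
\end{lemma}

\begin{proof}
  The improving edges with both ends in $U$ have total weight at most
  $\sum_{B\in U}\fin(B)$. So Lemma~\ref{lem:flow}~i) gives
  $\esc(U)\geq n\sum_{B\in U}\sigma(B)$. By Lemma~\ref{lem:flow}~ii),
  the improving edges that start in $U$ and are not $\gamma$-flat have
  total weight at most
  \[
    \frac{2n^2}{\gamma}\sum_{B\in U}\sigma(B)\leq\frac{2n}{\gamma}\,\esc(U).
  \]

  For the flat edges we use Lemma~\ref{lem:rays}. Let
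  $t_U(y)=\max_{B\in U}t_B(y)$, and consider a generic $y$ with
  $t_U(y)>0$. After time $t_U(y)$, its ray is in no cone of $U$. So the
  edge that the ray crosses at this time is counted in $\esc(U)$, and
  \[
    \esc(U)\geq2n\int_{\|y\|\leq1}t_U(y)^n\,dy .
  \]
  On the other hand, a generic $y$ lies in at most $N$ of the sets
  $Y_{B,j}$ that belong to flat edges starting in $U$, and each
  contributes at most $t_U(y)^n$ to the integrand in
  Lemma~\ref{lem:rays}. These edges thus have total weight at most
  $N\cdot\esc(U)$.
\end{proof}

What remains is a version of Cheeger's inequality for a chain that is
not reversible. The argument is standard, compare~\cite{SJ,Mihail}, but
we include it because our chain has sources and a sink.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
  Consider a phase starting at $B_0$, and let $\cS=\cS_s$ for
  $s=\delta\, r(B_0)/(4n)$. For functions on $\cS$ we use the inner
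  product $\langle f,g\rangle=\sum_{B\in\cS}\fout(B)f(B)g(B)$ and its
  norm $\|\cdot\|_*$. In the sums below, $e$ runs over the improving
  edges that start in $\cS$, and $\phi_e$ is the weight of $e$. We write
  $f_e$ and $f'_e$ for the values of $f$ at the start and the end of
  $e$, where $f'_e=0$ if $e$ is unbounded or ends outside $\cS$. Let
  $(Pf)(B)$ be the expectation of $f'_e$ for the edge $e$ drawn at $B$.

  Let $f\geq0$. Since $\fin(B)\leq\fout(B)$, we have
  \begin{equation}
    \label{eq:sums}
    \sum_e\phi_ef_e^2=\|f\|_*^2,\qquad
    \sum_e\phi_e(f'_e)^2\leq\|f\|_*^2,\qquad
    \sum_e\phi_ef_ef'_e=\langle f,Pf\rangle .
  \end{equation}
  Put $D=\sum_e\phi_e(f_e-f'_e)^2$. By~\eqref{eq:sums},
  $D\leq2(\|f\|_*^2-\langle f,Pf\rangle)$. Apply Lemma~\ref{lem:escape}
  to the level sets $\{f^2>u\}$ and integrate over $u>0$. With the
  Cauchy--Schwarz inequality and~\eqref{eq:sums}, this gives
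  \[
    \|f\|_*^2\leq H\sum_e\phi_e\,\bigl|f_e^2-(f'_e)^2\bigr|
    \leq H\sqrt{D}\,\Bigl(\sum_e\phi_e(f_e+f'_e)^2\Bigr)^{1/2}
    \leq2H\sqrt{D}\,\|f\|_* .
  \]
  Therefore $\langle f,Pf\rangle\leq(1-1/(8H^2))\|f\|_*^2$. Jensen's
  inequality and~\eqref{eq:sums} also give $\|Pf\|_*\leq\|f\|_*$. For
  $Q=(I+P)/2$ we conclude that
  \[
    \|Qf\|_*^2\leq\tfrac12\bigl(\|f\|_*^2+\langle f,Pf\rangle\bigr)
    \leq\bigl(1-1/(16H^2)\bigr)\|f\|_*^2 .
  \]

  The operator $Q$ describes the walk that waits with probability $1/2$
  in each step. Waiting does not change the sequence of pivots. The
  probability that this walk is still in the phase after $k$ steps is
  \[
    (Q^k\mathbf 1)(B_0)
    \leq\frac{\|Q^k\mathbf 1\|_*}{\sqrt{\fout(B_0)}}
    \leq\sqrt{R(B_0,s)}\;e^{-k/(32H^2)} .
  \]
  By Lemma~\ref{lem:volume}, a phase has $O(H^2n\log(n/\delta))$ pivots
  in expectation. There are at most $n+1$ phases.
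\end{proof}

\subsection*{Sub-determinants and fixed tables}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
  We work with the unscaled integer rows, for which $\|a_i\|_A\leq1$.
  Let $B$ be a basis and $y=\sum_{j\in B}x_ja_j$. By Cramer's rule,
  every row of $A$ has coordinates of absolute value at most $\Delta$
  with respect to $B$. Applying this to a representation $y=A^T\xi$ with
  $\|\xi\|_1=\|y\|_A$ yields
  \begin{equation}
    \label{eq:cramer}
    |x_j|\leq\Delta\,\|y\|_A .
  \end{equation}
  The distance from $a_j$ to the span of the other rows of $B$ is thus
  at least $1/\Delta\geq\|a_j\|_A/\Delta$. After scaling, every basis
  has the $(1/\Delta)$-distance property, and Theorem~\ref{thm:main}
  gives the first bound.

  Now let $c$ be integral and let $B$ be non-optimal. Some coordinate of
  $c$ with respect to $B$ is negative, and hence at most $-1/\Delta$.
  By~\eqref{eq:cramer}, $r(B)\geq1/\Delta^2$. The entries of $A_B^{-1}$
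  are at most $\Delta$ in absolute value, so
  $\|c\|_A\leq n\Delta\|c\|_1$. Lemma~\ref{lem:weak} applies with
  $\eta=1/(n\Delta^3\|c\|_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
  For each basis $B$ with $c\notin C_B$, draw an index as in step~2 of
  Algorithm~\ref{alg:rule}, independently of the other bases. This does
  not require $b$. For a non-degenerate $b$, every pivot increases the
  objective, so no table entry is consulted twice. The path is therefore
  distributed like that of Algorithm~\ref{alg:rule}.

  Given the table, the path is determined by the starting basis and the
  set of feasible bases. This set depends only on the signs of the at
  most $m^{n+1}$ linear forms $b\mapsto b_i-a_i^TA_B^{-1}b_B$, where
  $i\notin B$. For non-degenerate $b$ it is unchanged by small
  perturbations, so we may assume that none of these forms vanishes. The
  corresponding hyperplanes cut $\R^m$ into at most $(m^{n+1}+1)^m$
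  regions, and there are at most $m^n$ starting bases. Choose $\epsilon$
  smaller than the reciprocal of the product of these two numbers, with
  $\ln(1/\epsilon)=O(mn\log m)$. By the tail bound of
  Theorem~\ref{thm:main} and a union bound, some table needs at most
  $M+(4n/\delta)\ln(1/\epsilon)$ pivots in all cases.
\end{proof}

\subsection*{Remarks}

\begin{remark}
  In the Euclidean norm, the exponent $n$ in place of $2n$ turns
  $\phi(F)$ into the solid angle under which $W_F$ is seen from $c$. Up
  to a constant factor, this is the probability that the shadow path of
  a uniformly random direction $y$ uses the edge. So our rule can be
  viewed as a memoryless form of the shadow-vertex rule. The additional
  factor $\|w-c\|^{-n}$ creates the surplus in Lemma~\ref{lem:flow}~i),
  which is what makes the bound hold from every vertex.
\end{remark}

\begin{remark}
  The proof of Theorem~\ref{thm:main} uses neither an isoperimetric
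  inequality nor the fact that the objective increases. It needs only a
  simplicial fan with convex support. It therefore also applies to the
  complementary cones of a linear complementarity problem with a
  $P$-matrix, which form a complete simplicial fan~\cite{STW}. If these
  cones have the $\delta$-distance property, we obtain a memoryless
  principal pivoting rule with the same bound.
\end{remark}

\begin{remark}
  Corollary~\ref{cor:table} is an existence statement, and we do not
  know an explicit deterministic rule with its guarantee. We also do not
  know whether the factor $n+1$ contributed by the phases can be
  avoided. By Lemma~\ref{lem:weak}, it can be avoided whenever $c$ has
  relative distance $(\delta/n)^{O(1)}$ from all non-optimal cones.
\end{remark}

\section{Appendix}

\subsection*{Drawing an edge}

We count arithmetic operations on real numbers and evaluations of the
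norm. For the Euclidean norm an evaluation is immediate. For
$\|\cdot\|_A$ it is a linear program that involves neither $b$ nor $c$.
We rely on the following result~\cite{DFK,KLS}. Suppose that a convex
body in $\R^d$ is given by a membership test, contains a known ball of
radius $R_1$, and lies in a ball of known radius $R_2$ with the same
center. Then a point whose distribution is within total variation
distance $\epsilon$ of uniform can be generated with a number of tests
and operations polynomial in $d$, $\log(R_2/R_1)$ and $1/\epsilon$.

Let $B$ be non-optimal, $c=A_B^T\mu$ and $J=\{j\colon\mu_j<0\}$. Scaling
$c$ multiplies all weights by the same factor, so we may assume that
$\max_{j\in J}|\mu_j|=1$. For $z\in\R^B$ put
$t(z)=\min_{j\in J}z_j/|\mu_j|$, and define
\[
  K_B=\bigl\{(z,u)\in\R^B\times\R^n\colon\ |z|_B\leq1,\ \
  z+t(z)\mu\geq0,\ \ 0\leq u_k\leq t(z)\text{ for all }k\bigr\}.
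\]

\begin{lemma}
  \label{lem:body}
  The set $K_B$ is convex, and
  \[
    [1/(2n),1/n]^n\times[0,1/(2n)]^n\;\subseteq\; K_B
    \;\subseteq\;[-1/\delta,1/\delta]^{2n}.
  \]
  If $(z,u)$ is uniform in $K_B$, then the minimum defining $t(z)$ is
  attained at $j$ with probability $\phi(B-j)/\fout(B)$.
\end{lemma}

\begin{proof}
  The function $t$ is concave. The inequality $z_i+t(z)\mu_i\geq0$ holds
  automatically for $i\in J$. For $i\notin J$ its left side is concave,
  because $\mu_i\geq0$. So $K_B$ is convex. The inclusions follow
  from~\eqref{eq:norm} and from the bounds
  $\min_iz_i\leq t(z)$ for $z\geq0$ and $t(z)\leq\|z\|_\infty$.

  Put $y=A_B^Tz$. The conditions $t(z)>0$ and $z+t(z)\mu\geq0$ together
  say that $t_B(y)>0$. In that case $t_B(y)=t(z)$, and the minimum is
  attained at the facet through which the ray leaves $C_B$. The fiber of
  $K_B$ over $z$ has volume $t(z)^n$. By Lemma~\ref{lem:rays}, the part
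  of $K_B$ on which $j$ attains the minimum has volume
  $\phi(B-j)/(2n\,|\det A_B|)$. Ties have measure zero.
\end{proof}

Approximate samples suffice. Let the integer $M'$ bound the expected
number of pivots of the exact rule from every vertex. Draw each index
within total variation distance $1/(8M')$ of the correct distribution.
The exact walk stops within $2M'$ pivots with probability at least
$1/2$. The two walks can be coupled so that they differ during these
pivots with probability at most $1/4$. From any vertex, the approximate
walk thus stops within $2M'$ pivots with probability at least $1/4$, and
it needs at most $8M'$ pivots in expectation. It is again memoryless and
uses only improving edges. Bounds on $\delta$ and $M'$ are needed only
to set the parameters of the sampler. The expected running time is
polynomial in $m$, $n$, $\log(1/\delta)$ and $M'$.

\subsection*{Phase 1}

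Suppose that all bases of $A$ have the $\delta$-distance property.
Perturb $b$ symbolically as before. This does not affect feasibility and
makes every subsystem non-degenerate. As in~\cite{EV}, we add the
constraints one at a time. No bounding box is required, because the rule
works on unbounded polyhedra.

Begin with $n$ linearly independent constraints, which have a single
vertex. If the current vertex satisfies the next constraint
$a_i^Tx\leq b_i$, keep it. Otherwise run the rule on the current
subsystem with the objective $c=-a_i$. As soon as the chosen edge meets
the hyperplane $a_i^Tx=b_i$, the intersection point is a vertex of the
enlarged subsystem. An unbounded improving edge always meets this
hyperplane. If an optimal vertex is reached first, then~\eqref{eq:lp} is
infeasible.

To bound the number of pivots, let $B$ be a non-optimal feasible basis
of the subsystem, and choose $j$ with $\mu_j<0$. Then $B-j+i$ is a basis
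of $A$, and $\mu_ja_j=-a_i-\sum_{k\in B-j}\mu_ka_k$.
Applying~\eqref{eq:norm} to this basis gives $|\mu_j|\geq\delta$.
Applying it to $B$ gives $r(B)\geq\delta|\mu_j|\geq\delta^2$. Since
$\|c\|=1$, Lemma~\ref{lem:weak} applies with $\eta=\delta^2$. In total,
we find a feasible basis or detect infeasibility with
$O((mn^2/\delta)\log(n/\delta))$ pivots in expectation.

\end{document}
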